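\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Cb}{\overline{\mathbf{C}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GH}{\mathbf{FHilb}_{\K}^{\Gamma,\varepsilon}}
\newcommand{\Quant}{\mathbf{Quant}}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

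\title{Categories of Channels with Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional causal probabilistic theories in which every state has an essentially unique purification. Each is a full subcategory of the CPM--construction on real or complex Hilbert spaces, graded by a torsion abelian group of charges, where every charge is bosonic or fermionic. We determine which subcategories occur and when two of them are equivalent. The classification covers states, measurements, channels and the rule for composing systems.

We assume no local tomography, no dagger, no duals, and no axiom about how pure processes compose. Thus purification by itself forces the observables of a system to form a real or complex C*-algebra, processes to be completely positive maps, and Bell correlations to be quantum.
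\end{abstract}

\section{Introduction}

A standing objection to information-theoretic characterisations of quantum theory such as~\cite{cbh} is that they take C*-algebras as given. The CPM--construction~\cite{selinger} and the CP*--construction~\cite{chk} describe channels more abstractly, and Coecke, Heunen and Kissinger proposed both to revisit this objection and to characterise the resulting categories~\cite[Section~9]{chk}. A satisfying answer should start from processes that can merely be composed and mixed, and derive the algebras and the complete positivity from a physical principle.

The leading candidate is the \emph{purification postulate}~\cite{cdp10}: every state is the marginal of a pure state, uniquely up to a reversible channel on the purifying system. The convex theories known to satisfy it are of two kinds.
\begin{itemize}
\item Complex quantum theory is \emph{locally tomographic}: joint states are determined by local measurements. Nakahira recently proved that it is the only such example~\cite{nakahira}.
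\item Real quantum theory, fermionic quantum theory~\cite{fermions} and doubled quantum theory~\cite{cs} are not locally tomographic. Here the state space of a composite is larger than the tensor product of its parts, and a channel is not determined by its action on the states of its input.
\end{itemize}

This paper finds all examples. Within the usual finite-dimensional, causal, convex framework, a theory $\C$ with purification amounts to a field $\K\in\{\R,\mathbb C\}$, a torsion abelian group $\Gamma$ of superselected charges, a homomorphism $\varepsilon\colon\Gamma\to\Z/2$ saying which charges are fermionic, and a list of the sizes of system that occur (Theorem~\ref{thm:main}). The proof first adds the faces of state spaces as new objects, giving a category $\Cb$. From this it extracts a linear category $\V$ of amplitudes, which turns out to consist of graded Hilbert spaces.
\[
\C\;\xrightarrow{\ \text{full, faithful}\ }\;\Cb\;\simeq\;\CPM[\V]\;\simeq\;\CPM[\GH]
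\]

Section~\ref{sec:theories} fixes the framework and proves that products of pure states are pure. Section~\ref{sec:graded} constructs the examples. Section~\ref{sec:polytopes} rules out theories whose state spaces are all polytopes, and Section~\ref{sec:jordan} deduces that state spaces are Jordan algebras, compatibly with the tensor product. Sections~\ref{sec:corners} and~\ref{sec:amplitudes} build $\Cb$ and $\V$. Section~\ref{sec:classification} completes the classification, and Section~\ref{sec:future} lists some remaining questions.

\subsection{Related Work}

Chiribella, D'Ariano and Perinotti introduced the postulate, and asked whether it characterises quantum theory when combined with local tomography~\cite{cdp10}. They reconstructed quantum theory using three more axioms~\cite{cdp11}, and Nakahira answered the original question~\cite{nakahira}. His theorem is the locally tomographic case of ours (Corollary~\ref{cor:main}). Lemma~\ref{lem:steering} adapts results of~\cite{cdp10}. The strategy of proving homogeneity from two-sided perturbations of the identity, transported along reversible dilations, is in~\cite{nakahira}; it forms the first step of Proposition~\ref{prop:generators}. As there, we pass from homogeneity to Jordan algebras by a theorem of Barnum, Ududec and van de Wetering~\cite{buw}.

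Without local tomography, Barnum, Lee, Scandolo and Selby showed that single systems are Euclidean Jordan algebras in \emph{sharp} theories with purification~\cite{blss}. These satisfy two further axioms: pure processes compose to pure processes, and some pure effect can occur with certainty. Both axioms follow from our result, which also determines the composites and channels. Composites of Jordan algebras are studied in~\cite{bgw}, where a version of Proposition~\ref{prop:dagger}(b) is proved for a more restrictive notion of composite. Theories with simplicial state spaces but without local tomography, which we meet in Section~\ref{sec:polytopes}, are studied in~\cite{dep}.

On the categorical side, Cunningham and Heunen axiomatise the CPM-- and CP*--constructions relative to a given category of pure maps~\cite{cunninghamheunen}. The reconstructions~\cite{ssc,tull} assume a dagger, duals, and several principles besides a form of purification. Tull's needs no local tomography, and yields real or complex quantum theory in the probabilistic case. Our category $\V$ adapts his method of recovering global phases by adjoining a reference state~\cite{tull}.

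\section{Theories with purification}\label{sec:theories}

This section states our assumptions and draws their first consequences. In a symmetric monoidal category we write $AB$ for $A\ot B$, write composition by juxtaposition, and suppress coherence isomorphisms. A \emph{state} is a morphism $I\to A$, and an \emph{effect} is a morphism $A\to I$.

\begin{definition}
A \emph{theory} is an essentially small symmetric monoidal category $\C$ with the following structure.
\begin{enumerate}
\item[(T1)] Each homset $\C(A,B)$ is a convex cone that spans a real vector space $\Lin(A,B)$ and meets every finite-dimensional subspace in a closed set. Composition and tensor product extend to bilinear maps, and $\C(I,I)=\R_{\ge0}$.
\item[(T2)] There are \emph{discarding} effects $u_A$ with $u_I=1$ and $u_{AB}=u_A\ot u_B$. For each effect $e$ of $A$ there is $\lambda>0$ such that $u_A-\lambda e$ is an effect.
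\item[(T3)] Each space $S_A=\Lin(I,A)$ is nonzero and finite-dimensional. Effects separate states. Morphisms $f,g\colon A\to B$ are equal when $(1\ot f)\Phi=(1\ot g)\Phi$ for all $R$ and all states $\Phi$ of $RA$.
\end{enumerate}
A \emph{channel} is a morphism $f$ with $uf=u$. It is \emph{reversible} when it is an isomorphism.
\end{definition}

This is the causal, convex framework of~\cite{cdp10} without local tomography, with processes allowed to be rescaled; see also Remark~\ref{rem:closed}. An \emph{equivalence} of theories is a full and faithful strong symmetric monoidal functor that is linear on homsets, preserves discarding, has channels as structure maps, and reaches every object up to a reversible channel.

By (T3), $\Lin(A,I)$ is the dual space $S_A^*$. By (T2), $u_A$ is interior to the cone of effects. Hence the \emph{normalised} states, those with $u\rho=1$, form a compact convex base $\Omega_A$ of the cone $S_A^+=\C(I,A)$. A nonzero morphism is \emph{pure} when it spans an extreme ray of its homset. We write $\Phi_A$ for the marginal $(1\ot u)\Phi$ of a state of $AB$.

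\begin{definition}
A theory \emph{has purification} when:
\begin{enumerate}
\item[(P1)] every $\rho\in\Omega_A$ equals $\Psi_A$ for some pure state $\Psi$ of some $AB$;
\item[(P2)] if $\Psi,\Psi'\in\Omega_{AB}$ are pure and $\Psi_A=\Psi'_A$, then $\Psi'=(1\ot U)\Psi$ for a reversible channel $U$ on $B$.
\end{enumerate}
\end{definition}

Taking $A=I$ in (P2) shows that the group $\Rev(B)$ of reversible channels on $B$ is transitive on the normalised pure states of $B$.

A theory is \emph{trivial} when every $\Omega_A$ is a point; then every $u_A$ is reversible by (T3). From now on $\C$ is a nontrivial theory with purification, and we fix an object $N$ with distinct normalised states $\nu_0,\nu_1$.

\begin{lemma}\label{lem:product}
Tensor products of pure states are pure. A state with a pure marginal is a product state.
\end{lemma}
\begin{proof}
We may take all states normalised. First, \emph{if one marginal of a pure state is pure, so is the other}. Indeed, let $\Psi\in\Omega_{AB}$ and $\alpha=\Psi_A$ be pure, and pick a pure $\beta\in\Omega_B$. Any pure state occurring in a convex decomposition of $\alpha\ot\beta$ has marginals $\alpha$ and $\beta$. By (P2), $\Psi_B=U\beta$ for a reversible $U$.

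Now let $\alpha,\beta$ be any pure states, and let $\Phi\in\Omega_{ABC}$ purify $\alpha\ot\beta$. We apply the previous observation three times. Since $\Phi_A$ is pure, so is $\Phi_{BC}$. Since $\Phi_{BC}$ and $\Phi_B$ are pure, so is $\Phi_C$. Since $\Phi_C$ is pure, so is $\Phi_{AB}=\alpha\ot\beta$.

By (P2), every pure state of $AB$ with marginal $\alpha$ is therefore of the form $\alpha\ot U\beta$. Any other state with marginal $\alpha$ is a mixture of these.
\end{proof}

\begin{lemma}\label{lem:steering}
Let $\Psi\in\Omega_{RA}$ be pure. For an object $B$, let $M_B$ be the face of $S_{RB}^+$ consisting of the states whose marginal on $R$ lies in the face generated by $\Psi_R$.
\begin{enumerate}[(a)]
\item Every state $\Phi$ of $RB$ with $\Phi_R=\Psi_R$ equals $(1\ot f)\Psi$ for a channel
\begin{equation}\label{eq:dilation}
f=(u_E\ot1_B)\,U\,(1_A\ot\eta),
\end{equation}
where $\eta\in\Omega_D$ is pure and $U\colon AD\to EB$ is reversible.
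\item The states $(1\ot f)\Psi$ with $f\in\C(A,B)$ form a dense subset of $M_B$.
\item If $\Psi_A$ is interior to $S_A^+$, then $f\mapsto(1\ot f)\Psi$ is injective on $\Lin(A,B)$ and maps $\C(A,B)$ onto $M_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), purify $\Phi$ by $\Theta\in\Omega_{RBC}$, and pick pure $\eta\in\Omega_{BC}$ and $\alpha\in\Omega_A$. By Lemma~\ref{lem:product}, both $\Psi\ot\eta$ and $\Theta\ot\alpha$ purify $\Psi_R$. Permute the factors and apply (P2).

For (b), the states in question lie in $M_B$ by (T2). Let $\Phi\in M_B$, scaled so that $\Psi_R-\Phi_R$ is a state, and pick $\beta\in\Omega_B$. By (a) there are channels $f_n$ with
\[
(1\ot f_n)\Psi=\Phi\ot\nu_0^{\ot n}+(\Psi_R-\Phi_R)\ot\beta\ot\nu_1^{\ot n}.
\]
Choose an effect $e$ such that $u-e$ is an effect and $e\nu_0\ne e\nu_1$. By the law of large numbers, suitable sums $e_n$ of tensor words in $e$ and $u-e$ satisfy $e_n\nu_0^{\ot n}\to1$ and $e_n\nu_1^{\ot n}\to0$. So the morphisms $(1\ot e_n)f_n$ produce $\Phi$ in the limit.

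For (c), apply (b) with the two factors exchanged: the states $(h\ot1)\Psi$ are dense among all states of $R'A$, for any $R'$. So $(1\ot f)\Psi=0$ implies $f=0$ by (T3). Hence $\Lin(A,B)$ is finite-dimensional, and the image of $\C(A,B)$ is closed as well as dense in $M_B$.
\end{proof}

Purifying an interior state of $A$, we see that every channel has the form~\eqref{eq:dilation}, and that the morphisms $f\colon A\to B$ with $uf\le 1$ on $\Omega_A$ form a compact set. The automorphism group $G_A$ of $A$ in $\C$ is a closed subgroup of the units of the finite-dimensional algebra $\Lin(A,A)$, and $\Rev(A)$ is a compact subgroup. We write $\mathfrak k_A\subseteq\mathfrak g_A\subseteq\Lin(A,A)$ for the Lie algebras of $\Rev(A)\subseteq G_A$.

\begin{remark}\label{rem:closed}
Closedness in (T1) matters only for states. Parts (a) and (b), and injectivity in (c), use no more than that. So one may replace all other cones by their closures, which changes neither the states nor, by (a) and injectivity, the channels.
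\end{remark}

\section{Graded Hilbert spaces}\label{sec:graded}

Before analysing $\C$ further, we describe the theories that will make up the final list. Fix $\K\in\{\R,\mathbb C\}$, an abelian group $\Gamma$, and a homomorphism $\varepsilon\colon\Gamma\to\Z/2$.

\begin{definition}
The category $\GH$ has as objects finite-dimensional Hilbert spaces $H=\bigoplus_{\gamma\in\Gamma}H_\gamma$ over $\K$, and as morphisms degree-preserving linear maps. Degrees add under the tensor product, and the symmetry is
\[
\sigma(v\ot w)=(-1)^{\varepsilon(\gamma)\varepsilon(\delta)}\,w\ot v\qquad(\deg v=\gamma,\ \deg w=\delta).
\]
The category $\CPM[\GH]$ has the same objects. Its morphisms $H\to H'$ are the maps
\[
[g]\colon\End(H)\to\End(H'),\qquad x\mapsto\Tr_Z(gxg^*),
\]
where $g\colon H\to Z\ot H'$ is in $\GH$, and $\End$ denotes all linear operators. The tensor product is $[g]\ot[g']=[(1\ot\sigma\ot1)(g\ot g')]$, and discarding is the trace.
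\end{definition}

This is the CPM--construction in the form with ancillas~\cite{coeckeheunen}, which applies to any dagger symmetric monoidal category. The tensor product is well defined because $[g]$ determines $g$ up to a degree-preserving partial isometry of ancillas. The category $\GH$ is compact. For $\varepsilon=0$ it is dagger compact, and then the nonzero objects above also embed fully in the CP*--construction, as in~\cite[Theorem~4.4]{chk}.

Concretely, morphisms are the completely positive maps with homogeneous Kraus operators, of arbitrary degrees. States and effects are given by the positive elements of the C*-algebra $\bigoplus_\gamma\End(H_\gamma)$. Pure states come from homogeneous vectors, and reversible channels from homogeneous unitaries.

\begin{definition}
Let $\Delta\subseteq\Gamma$ be a finite subgroup and $n\ge1$. A graded space $H$ has \emph{type} $(\Delta,n)$ when $\dim H_\gamma=n$ for $\gamma\in\Delta$ and $H_\gamma=0$ otherwise. Under the tensor product, types multiply by
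\[
(\Delta,n)\cdot(\Delta',n')=(\Delta+\Delta',\;nn'\,|\Delta\cap\Delta'|).
\]
A \emph{datum} is a tuple $(\K,\Gamma,\varepsilon,\Sigma)$, where $\Sigma$ is a set of types that contains $(0,1)$ and is closed under multiplication, and $\Gamma$ is the union of the subgroups occurring in $\Sigma$. Write $\Quant(\K,\Gamma,\varepsilon,\Sigma)$ for the full subcategory of $\CPM[\GH]$ on the spaces with type in $\Sigma$.
\end{definition}

The groups that occur in data are exactly the torsion abelian groups. For $\Gamma=0$ we get real and complex quantum theory. For $\K=\mathbb C$ and $\Gamma=\Z/2$ we get doubled quantum theory when $\varepsilon=0$, and fermionic quantum theory otherwise.

\begin{proposition}\label{prop:models}
Every $\Quant(\K,\Gamma,\varepsilon,\Sigma)$ is a theory with purification.
\end{proposition}
\begin{proof}
Axioms (T1)--(T3) follow from the concrete description; for the last clause of (T3), note that the dual of $H$ has the same type as $H$. We put purifying systems on the left, so that no signs arise.

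Let $H$ have type $(\Delta,n)$. Diagonalise a state as $\sum_i r_iv_iv_i^*$ in a homogeneous orthonormal basis. There is an orthonormal basis $w_i$ of $H$ with $\deg w_i=-\deg v_i$, and $\sum_i\sqrt{r_i}\,w_i\ot v_i$ is a homogeneous purification.

Let $\psi,\psi'\in H'\ot H$ be homogeneous unit vectors with the same marginal on $H$, where $H'$ has type $(\Delta',n')$. If the marginal is nonzero on $H_\delta$, then $\deg\psi-\delta$ and $\deg\psi'-\delta$ both lie in $\Delta'$. So $H'$ has a homogeneous unitary of degree $\deg\psi'-\deg\psi$, and we may assume that both vectors have the same degree $\gamma$. For each $\delta$, their components in $H'_{\gamma-\delta}\ot H_\delta$ have the same marginal, and so differ by a unitary on $H'_{\gamma-\delta}$. The direct sum of these unitaries establishes (P2).
\end{proof}

\section{Excluding polytopes}\label{sec:polytopes}

We return to $\C$, and show that it has continuous reversible dynamics. The difficulty is that (P1) allows each of continuum many states to use its own purifying system, so that counting pure states gives no contradiction. Instead we purify a state with transcendental coordinates.

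\begin{proposition}\label{prop:polytopes}
Some $\Omega_A$ is not a polytope.
\end{proposition}
\begin{proof}
Suppose they all are. By Lemma~\ref{lem:steering}(c), all cones of effects are then polyhedral. For a face $F$ of $S_A^+$, let $\mathcal E(F)$ be the cone of restrictions of effects to the span of $F$. It is pointed and has the same dimension as $F$. Let $\Phi$ be a pure state of $AC$ whose marginals generate the faces $F$ and $F'$. Then
\begin{equation}\label{eq:faces}
\mathcal E(F)\to F',\qquad a\mapsto(a\ot1)\Phi
\end{equation}
is an isomorphism of cones. Indeed, a functional $a$ satisfies $(a\ot1)\Phi=0$ exactly when it vanishes on all the states $(1\ot c)\Phi$, and these are dense in $F$ by Lemma~\ref{lem:steering}(b). By the same lemma the image of~\eqref{eq:faces} is dense in $F'$, and it is closed because it is polyhedral.

\emph{Step 1: every $S_C^+$ is simplicial.} By (P1) and~\eqref{eq:faces}, it suffices to show that every $\mathcal E(F)$ is simplicial. If not, there is a minimal linear relation $\sum_{i=0}^mc_ia_i=0$ among generators of distinct extreme rays. All $c_i$ are nonzero, and $a_1,\dots,a_m$ are linearly independent. So we can choose $\rho$ in the relative interior of $F$ such that the numbers $s_i=c_ia_i(\rho)$, for $1\le i\le m$, are algebraically independent over $\mathbb Q$. Let $\Phi$ be a pure state of some $AC$ with marginal $\rho$. By~\eqref{eq:faces}, the states $x_i=(a_i\ot1)\Phi/a_i(\rho)$ are distinct vertices of $\Omega_C$, and
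\[
\sum_{i=1}^m s_i\,(x_i-x_0)=0.
\]
In a basis of $S_C$, the group $\Rev(C)$ acts through a finite group of real matrices, and the $x_i$ lie in one orbit. The automorphism $s_i\mapsto|s_i|$ of the field $\mathbb Q(s_1,\dots,s_m)$ extends to an automorphism $\tau$ of $\mathbb C$. Apply $\tau$ to all coordinates and matrix entries. The vectors $\tau x_i$ are distinct, and lie in one orbit of a finite group of complex matrices. Hence they lie on a sphere for some Hermitian norm. But $\sum_i|s_i|(\tau x_i-\tau x_0)=0$ makes $\tau x_0$ a convex combination of the others, which is impossible.

Call a two-dimensional face an \emph{edge}. By Step~1, any two non-proportional pure states of an object span an edge.

\emph{Step 2.} Let $G$ be an edge of $S_{AB}^+$, and suppose that the marginals of a relative interior point of $G$ generate edges $F$ and $F'$. Let $a,b$ be effects whose restrictions are extreme in $\mathcal E(F)$ and $\mathcal E(F')$. We claim that the restriction of $a\ot b$ is zero or extreme in $\mathcal E(G)$.

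Purify the interior point by a state $\Phi$ of $ABC$. By~\eqref{eq:faces}, $\Phi'=(a\ot1)\Phi$ is pure. Its marginal on $B$ lies in $F'$. If this marginal generates $F'$, then $(b\ot1)\Phi'$ is pure by~\eqref{eq:faces}. Otherwise the marginal is pure, so $\Phi'$ is a product of pure states, and $(b\ot1)\Phi'$ is zero or pure. The claim follows from~\eqref{eq:faces} applied to $AB$ and $C$.

\emph{Step 3.} Purify a relative interior point of an edge $F$ by $\Psi$. Its other marginal generates an edge $F'$. Since $(u\ot u)\Psi>0$, there are extreme $a\in\mathcal E(F)$ and $b\in\mathcal E(F')$ with $(a\ot b)\Psi>0$. Choose pure $\alpha\in F$ and $\beta\in F'$ with $a(\alpha)b(\beta)>0$. Let $G$ be the edge spanned by $\omega_0=\Psi$ and $\omega_1=\alpha\ot\beta$. By Step~2, $c=a\ot b$ is extreme in $\mathcal E(G)$, and it is positive on both $\omega_0$ and $\omega_1$.

Let $c'$ span the other extreme ray of $\mathcal E(G)$. The nonnegative numbers $x=c(\omega_0)c'(\omega_1)$ and $y=c(\omega_1)c'(\omega_0)$ are distinct, and $z=c(\omega_0)c(\omega_1)$ is positive. On the two states $\omega_0\ot\omega_1$ and $\omega_1\ot\omega_0$, the effects $c\ot c$, $c\ot c'$ and $c'\ot c$ take the values
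\[
(z,z),\qquad(x,y),\qquad(y,x).
\]
These pairs are nonzero and pairwise non-proportional. Step~2, applied to the edge spanned by these two states, thus gives three extreme rays in a two-dimensional cone, a contradiction.
\end{proof}

\section{Jordan algebras}\label{sec:jordan}

This section equips each $S_A$ with a Jordan product, and shows that multiplication by an element can be performed in the presence of any ancilla. The main step is to find enough automorphisms.

\begin{proposition}\label{prop:generators}
For every $a\in S_A^*$ there is $\xi\in\mathfrak g_A$ with $u\xi=a$.
\end{proposition}
\begin{proof}
Put $W_A=\{u\xi\mid\xi\in\mathfrak g_A\}$, a subspace of $S_A^*$ containing $u$. If $f_t$ is a differentiable curve of morphisms $A\to A$, defined on a neighbourhood of $0$, with $f_0=1$, then $f_0'\in\mathfrak g_A$. This is because $\exp(tf_0')=\lim_n(f_{t/n})^n$ is a morphism for all real $t$.

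\emph{Step 1.} Let $f\colon A\to B$ be a channel, written as in~\eqref{eq:dilation}, and let $\xi\in\mathfrak g_B$. The curve
\[
(1_A\ot u)\,U^{-1}(1_E\ot e^{t\xi})\,U\,(1_A\ot\eta)
\]
shows that $u\xi f\in W_A$. For $a\in S_A^*$, states $\beta_0,\beta_1\in\Omega_B$ and small $r>0$, there is a channel
\begin{equation}\label{eq:mp}
f=\tfrac12\beta_0(u+ra)+\tfrac12\beta_1(u-ra).
\end{equation}
If some $w\in W_B$ separates $\beta_0$ from $\beta_1$, then $wf\in W_A$ gives $a\in W_A$. So we are done unless $W_B=\R u$ for every $B$. Assume this; we derive a contradiction.

\emph{Step 2: each $\xi\in\mathfrak k_{AB}$ preserves the kernel of $u_A\ot1\colon S_{AB}\to S_B$.} Choose $v\in S_N$ and an effect $e$ such that $uv=0$, $ev=1$, and $u-e$ is an effect. Let $M$ be any object, $\zeta\in\mathfrak k_{NM}$, $\omega\in\Omega_M$, and let $c$ be an effect with $c\omega>0$. The curve $(1\ot c)e^{t\zeta}(1\ot\omega)/c\omega$ and the assumption $W_N=\R u$ show that
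\begin{equation}\label{eq:nosignal}
(u_N\ot c)\,\zeta\,(v\ot\omega)=0.
\end{equation}
By linearity this holds for all effects $c$.

The kernel of $u_A\ot1$ is spanned by differences of states $\Phi_0,\Phi_1\in\Omega_{AB}$ with the same marginal on $B$. Purify that marginal by $\Psi\in\Omega_{CB}$, and write $\Phi_i=(f_i\ot1)\Psi$ with channels $f_i$. The channel $f=e\ot f_0+(u-e)\ot f_1\colon NC\to A$ satisfies
\[
(f\ot1)(v\ot\Psi)=\Phi_0-\Phi_1.
\]
Write $f$ as in~\eqref{eq:dilation}, with $U\colon NCD\to EA$. In~\eqref{eq:nosignal} take $M=CDB$, let $\omega$ be $\Psi\ot\eta$ with its factors reordered, and take
\[
\zeta=(U^{-1}\ot1_B)(1_E\ot\xi)(U\ot1_B),\qquad c=u_{CD}\ot b.
\]
The result is $(u_A\ot b)\,\xi\,(\Phi_0-\Phi_1)=0$ for every effect $b$ of $B$, as required.

\emph{Step 3.} Let $\xi\in\mathfrak k_A$, and let $f$ be a channel out of $A$ as in~\eqref{eq:dilation}. Step~2, applied to $U(\xi\ot1)U^{-1}$, shows that $\xi$ preserves the kernel of $f$ in $S_A$. For the channel~\eqref{eq:mp} with $\beta_i=\nu_i$, this kernel is $\ker u\cap\ker a$. Since $a$ is arbitrary, every nonzero element of $\ker u$ is an eigenvector of $\xi$. As $e^{t\xi}$ is bounded, $\xi$ vanishes on $\ker u$. Since $u\xi=0$, it follows that $\xi^2$ vanishes on $S_A$, and by boundedness so does $\xi$.

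Thus the identity component of the compact Lie group $\Rev(A)$ acts trivially on $S_A$. By transitivity $\Omega_A$ is a polytope, for every $A$. This contradicts Proposition~\ref{prop:polytopes}.
\end{proof}

A cone is \emph{homogeneous} when its linear automorphisms are transitive on its interior. We use the following result of~\cite{buw}: a closed, pointed, generating cone in finite dimension that is homogeneous, and whose automorphisms preserving some base are transitive on the extreme points of that base, is the cone of squares of a Euclidean Jordan algebra.

\begin{theorem}\label{thm:jordan}
The group $G_A$ is transitive on the interior of the dual cone of $S_A^+$, and every positive functional on $S_A$ is an effect. The space $S_A$ is a Euclidean Jordan algebra with cone of squares $S_A^+$ and trace $u_A$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:generators}, the orbit $uG_A$ contains all $a$ with $r^{-1}u\le a\le ru$, for some $r>1$. Since $G_A$ preserves the order, the same holds, with the same $r$, around each point of the orbit. So the orbit is open and closed in the interior of the dual cone, and is all of it. Its closure consists of effects. The dual of a homogeneous cone is homogeneous~\cite{vinberg}, so the quoted result applies to $S_A^+$. By homogeneity we can arrange that the trace is $u_A$.
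\end{proof}

Write $\chi_A$ for the unit of $S_A$, $L_x$ for Jordan multiplication by $x$, and $P_x=2L_x^2-L_{x^2}$. Put $\ip xy=u(L_xy)$ and $x^\dag=\ip x-$, so that $\chi^\dag=u$ and the effects are the $x^\dag$ with $x\ge0$. The normalised pure states are the primitive idempotents, and they have norm one. A \emph{frame} is a family of orthogonal primitive idempotents summing to $\chi$. The \emph{corner} of an idempotent $p$ is the subalgebra $P_pS_A$, whose unit is $p$. Besides the spectral theorem, we need the following standard facts~\cite{as,fk}.
\begin{enumerate}
\item[(J1)] An element $x\ge0$ lies in the corner of $p$ if and only if $\ip{\chi-p}x=0$. The faces of $S_A^+$ are the positive cones of the corners.
\item[(J2)] An order isomorphism that preserves the trace is a Jordan isomorphism, and so an isometry. Every order automorphism is $kP_x$ with $k$ a Jordan automorphism and $x\ge0$. Every generator of a one-parameter group of order automorphisms is the sum of a derivation, which is skew-adjoint, and some $L_z$, which is self-adjoint. Also $P_{\exp x}=\exp(2L_x)$.
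\item[(J3)] For orthogonal idempotents $p_i$ summing to $\chi$, the operators $P_{p_i}$ and $4L_{p_i}L_{p_j}$ ($i<j$) are orthogonal projections summing to the identity. Their images are the \emph{Peirce spaces} $S_{ii}$ and $S_{ij}$, and $L_{p_k}$ acts on $S_{ij}$ as $\frac12(\delta_{ik}+\delta_{jk})$. The Peirce space between two orthogonal primitive idempotents is nonzero if and only if they lie in the same simple summand, if and only if they are joined by a path of primitive idempotents.
\item[(J4)] Let $e$ be a primitive idempotent and $p=\chi-e$. The pure elements $y\ge0$ with $\ip ey=1$ are exactly the elements $e+x+P_p(x^2)$, with $x$ in the Peirce space between $e$ and $p$. Moreover $uP_p(x^2)=\frac12\ip xx$.
\end{enumerate}
Fact (J4) comes from the Frobenius transformations~\cite[Lemma~VI.3.1]{fk}, which are order automorphisms. The one with parameter $x$ sends $e$ to $e+x+P_p(x^2)$. Its inverse sends any pure element with Peirce components $(e,x,y_0)$ to one with components $(e,0,y_0')$, and purity forces $y_0'=0$.

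\begin{lemma}\label{lem:daggertensor}
$(x\ot y)^\dag=x^\dag\ot y^\dag$ for all $x\in S_A$ and $y\in S_B$. In particular $\chi_{AB}=\chi_A\ot\chi_B$.
\end{lemma}
\begin{proof}
It suffices to treat primitive idempotents $\alpha,\beta$. Choose $g_n\in G_A$ with $ug_n=\alpha^\dag+u/n$, and pass to a subsequence converging to a morphism $g$. By (J2) and compactness of the Jordan automorphism group, $g$ acts on $S_A$ as $kP_\alpha$. So its image is spanned by one pure state. Construct $h$ from $\beta$ likewise.

In the same way, $g\ot h$ acts on $S_{AB}$ as $k'P_z$, where $(z^2)^\dag=u(g\ot h)=\alpha^\dag\ot\beta^\dag$. The nonzero state $k'(z^2)=(g\ot h)\chi$ has pure marginals, so it is pure by Lemma~\ref{lem:product}. Thus $\alpha^\dag\ot\beta^\dag=c\,\omega^\dag$ for a primitive idempotent $\omega$. Here $c\le1$, because $u-\alpha^\dag\ot\beta^\dag$ is an effect. Evaluating at the primitive idempotent $\alpha\ot\beta$ gives $1=c\ip\omega{\alpha\ot\beta}$. By Cauchy--Schwarz, $c=1$ and $\omega=\alpha\ot\beta$.
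\end{proof}

\begin{proposition}\label{prop:dagger}\leavevmode
\begin{enumerate}[(a)]
\item Each morphism $f\colon A\to B$ has a unique morphism $f^\dag\colon B\to A$ such that $f^\dag\ot1_R$ is adjoint to $f\ot1_R\colon S_{AR}\to S_{BR}$ for all $R$. This makes $\C$ a dagger symmetric monoidal category.
\item For each $a\in S_A$ there is a unique element of $\mathfrak g_A$, again written $L_a$, such that $L_a\ot1_R$ acts on $S_{AR}$ as multiplication by $a\ot\chi_R$ for all $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness is (T3), and the laws of a dagger follow from uniqueness.

For (a), let $q,q'$ be orthogonal primitive idempotents of $S_N$, and pick $\beta\in\Omega_B$. Scale $f$ so that $u-uf$ is an effect. Then $f$ is the channel $q\ot f+q'\ot\beta(u-uf)$ followed by $q^\dag\ot1$. By~\eqref{eq:dilation}, every morphism therefore has the form
\begin{equation}\label{eq:general}
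f=(x^\dag\ot1)\,U\,(1\ot\eta)
\end{equation}
with $x\ge0$, $U$ reversible and $\eta$ pure. By Lemma~\ref{lem:daggertensor} and (J2), the morphism $(1\ot\eta^\dag)U^{-1}(x\ot1)$ has the required property.

For (b), choose $\xi\in\mathfrak g_A$ with $u\xi=a^\dag$. By (J2), $\xi\ot1$ acts on $S_{AR}$ as a derivation plus some $L_z$. Composing with $u$ gives $z^\dag=a^\dag\ot u$, so $z=a\ot\chi$. The dagger extends linearly and preserves $\mathfrak g_A$, so we can take $\frac12(\xi+\xi^\dag)$.
\end{proof}

From now on $L_a$ and $P_a=2L_a^2-L_{a^2}$ denote elements of $\Lin(A,A)$. By (b), $a\mapsto a\ot\chi$ is a unital Jordan homomorphism and $L_a\ot1=L_{a\ot\chi}$; the same holds on the other side. So by (T3), identities among multiplication operators that hold in every Euclidean Jordan algebra, such as those in (J3), hold in $\Lin(A,A)$. We record three consequences.
\begin{itemize}
\item For $a,b\ge0$, $P_a$ is a morphism and $P_a\ot P_b=P_{a\ot b}$. For interior elements, exponentiate the commuting elements $L_{\log a}\ot1$ and $1\ot L_{\log b}$; in general take limits. In particular, tensor products of idempotents are idempotent.
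\item If $q$ is idempotent and $f$ is a morphism with $(\chi-q)^\dag f\chi=0$, then $P_qf=f$. Indeed $(\chi-q)^\dag f=0$, so (J1) applies to every state $(f\ot1)\Phi$.
\item If $\alpha$ is a primitive idempotent then $P_\alpha=\alpha\alpha^\dag$, because each $(P_\alpha\ot1)\Phi$ is a product state by Lemma~\ref{lem:product}.
\end{itemize}

\begin{lemma}\label{lem:pure}
The morphisms that are pure or zero are closed under composition, tensor product and dagger. They include all isomorphisms and all $P_a$ with $a\ge0$.
\end{lemma}
\begin{proof}
Call $f$ \emph{purity preserving} when every $1_R\ot f$ sends pure states to pure states or zero. This class is closed under composition and tensor product. It is closed under limits, since the primitive idempotents form a compact set. So it contains the isomorphisms and the $P_a$. It contains the pure states by Lemma~\ref{lem:product}, and the pure effects because $\alpha\alpha^\dag=P_\alpha$.

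Its members are pure or zero by Lemma~\ref{lem:steering}(c). Conversely, if $f$ is pure, decomposing $x$ in~\eqref{eq:general} shows that $x$ can be taken pure, so $f$ is purity preserving. Finally, the dagger is a linear isomorphism of cones.
\end{proof}

\section{Splitting projections}\label{sec:corners}

We now make corners into objects of their own. These objects need not satisfy (P2), but they allow every homset to be treated as a Jordan algebra.

\begin{definition}
The category $\Cb$ has an object $A_p$ for each object $A$ of $\C$ and each idempotent $p\in S_A$. Morphisms $A_p\to B_q$ are morphisms $f\colon A\to B$ with $f=P_qfP_p$. The tensor product is $A_p\ot B_q=(AB)_{p\ot q}$, the dagger is inherited, and discarding on $A_p$ is $p^\dag$.
\end{definition}

The category $\C$ is the full subcategory on the objects $A_\chi$. A homset of $\Cb$ is the face of a homset of $\C$ on which the nonnegative scalars $(\chi-q)^\dag f\chi$ and $uf(\chi-p)$ vanish. So purity means the same in both categories, and Lemma~\ref{lem:pure} holds in $\Cb$. The states of $A_p$ span the corner of $p$. Proposition~\ref{prop:dagger}(b) holds in $\Cb$ with $L_aP_p$ in place of $L_a$, because $a\ot\chi$ and $a\ot r$ multiply the corner of $p\ot r$ in the same way. If $\alpha$ is primitive, discarding is a reversible channel $A_\alpha\to I$, by which we identify these two objects. From now on $A,B,\dots$ denote objects of $\Cb$, and $\chi_A$, $u_A$, $L_a$ refer to their structure.

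\begin{lemma}\label{lem:choi}
For each nonzero object $A$ there are an object $\bar A$, a Jordan isomorphism $a\mapsto\bar a$ from $S_A$ to $S_{\bar A}$, and a pure state $\Psi$ of $\bar AA$, such that $f\mapsto\hat f=(1\ot f)\Psi$ is an isomorphism of cones $\Cb(A,B)\to S_{\bar AB}^+$ for all $B$. Its linear extension satisfies
\[
\ip{\bar a\ot b}{\hat f}=b^\dag fa,\qquad
\widehat{fL_a}=L_{\bar a\ot\chi}\hat f,\qquad
\widehat{L_bf}=L_{\chi\ot b}\hat f.
\]
\end{lemma}
\begin{proof}
First let $A$ be in $\C$. Take a pure state $\Psi$ of some $RA$ with $\Psi_A=\chi_A$. Let $r$ be the support idempotent of $\Psi_R$, and put $\bar A=R_r$. Lemma~\ref{lem:steering}(c) and (J1) give the isomorphism of cones. In particular $a\mapsto\bar a=(1\ot a^\dag)\Psi$ is an order isomorphism. It preserves the trace, so it is a Jordan isomorphism and an isometry. Hence $(\bar a^\dag\ot1)\Psi=a$, which gives the first equation. The third is Proposition~\ref{prop:dagger}(b).

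For the second it suffices to take an idempotent $a=p$, with complement $p'$. The first equation and (J1) put $\Psi$ in the corner of $\bar p\ot p+\bar p'\ot p'$. There both $\chi\ot p$ and $\bar p\ot\chi$ multiply as $\bar p\ot p$. So $(1\ot L_p)\Psi=(L_{\bar p}\ot1)\Psi$, as needed.

It follows that $\widehat{P_qfP_p}=P_{\bar p\ot q}\hat f$. So for $A_p$ we may take the object $R_{\bar p}$ and the state $(1\ot P_p)\Psi$.
\end{proof}

\begin{lemma}\label{lem:invertible}
If $f\colon A\to B$ is pure, and $f\chi_A$ and $f^\dag\chi_B$ are interior to $S_B^+$ and $S_A^+$, then $f$ is an isomorphism.
\end{lemma}
\begin{proof}
The pure state $\hat f$ has marginal $\overline{f^\dag\chi}$ on $\bar A$, which is interior. Apply Lemma~\ref{lem:steering}(b) to $\hat f$ and cut down to the corners. This gives morphisms $g_n\colon B\to A$ with $(1\ot g_n)\hat f\to\Psi$, that is, $g_nf\to1$. For large $n$, $g_nf$ is invertible in the algebra $\Lin(A,A)$. So $f$ has a left inverse in $\Lin(B,A)$. The same applies to $f^\dag$, so $f$ has a two-sided inverse. This inverse is the limit of the $g_n$, and hence a morphism.
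\end{proof}

\section{Recovering amplitudes}\label{sec:amplitudes}

This section constructs the Hilbert spaces. In quantum theory, conjugation by an operator $k$ forgets the phase of $k$, but conjugation by $1\oplus k$ remembers it, and its off-diagonal part is real-linear in $k$. The next definition imitates this.

\begin{definition}
An object of $\V$ is a pair $X=(A,\alpha)$ of an object of $\Cb$ and a primitive idempotent $\alpha\in S_A$. A morphism $(A,\alpha)\to(B,\beta)$ is a pure morphism $f\colon A\to B$ with $f\alpha=\beta$ and $f^\dag\beta=\alpha$. We write
\[
\alpha'=\chi_A-\alpha,\qquad X^\circ=A_{\alpha'},\qquad E_X=4L_\alpha L_{\alpha'}\in\Lin(A,A).
\]
\end{definition}

This is a category by Lemma~\ref{lem:pure}. Throughout, $X=(A,\alpha)$ and $Y=(B,\beta)$. Note that the idempotent $E_X$ can act as zero on $S_A$ without being zero. This is how $\V$ detects superselection sectors.

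\begin{lemma}\label{lem:linear}
Each $f\colon X\to Y$ satisfies $L_\beta f=fL_\alpha$. The map $f\mapsto\tilde f=E_Yf=fE_X$ is a bijection from $\V(X,Y)$ onto a subspace of $\Lin(A,B)$, isomorphic to the Peirce space between $\bar\alpha\ot\beta$ and $\bar\alpha'\ot\beta'$. Composition is bilinear for the resulting real vector space structure. The assignment $f^\circ=P_{\beta'}f=fP_{\alpha'}$ defines a functor $\V\to\Cb$ that is quadratic on homsets and vanishes only on zero vectors.
\end{lemma}
\begin{proof}
Put $e=\bar\alpha\ot\beta$ and $p=\bar\alpha'\ot\beta'$. By (J1), the conditions $f\alpha=\beta$ and $f^\dag\beta=\alpha$ say that $\beta^\dag f\alpha=1$ and $(\beta')^\dag f\alpha=\beta^\dag f\alpha'=0$. By Lemma~\ref{lem:choi}, morphisms $X\to Y$ thus correspond to pure elements $\hat f$ of the corner of $e+p$ with $\ip e{\hat f}=1$.

On this corner both $\chi\ot\beta$ and $\bar\alpha\ot\chi$ multiply as $e$. So $L_\beta f=fL_\alpha$. Moreover $\tilde f$ corresponds to the component $x$ of $\hat f$ between $e$ and $p$, and $f^\circ$ corresponds to $P_p\hat f$. By (J4), $x$ is arbitrary and determines $f$, and $P_p\hat f=P_p(x^2)$ vanishes only for $x=0$. Finally $\widetilde{gf}=\tilde g\tilde f$ and $(gf)^\circ=g^\circ f^\circ$.
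\end{proof}

Sums and scalar multiples of morphisms of $\V$ will always refer to this structure. For instance, the zero morphism $X\to Y$ is $\beta\alpha^\dag$.

\begin{lemma}\label{lem:monoidal}
The category $\V$ has a symmetric monoidal structure $(\bt,\mathbf 1)$ with $\bt$ bilinear. The functor $(-)^\circ$ is strong symmetric monoidal, with channels as structure maps.
\end{lemma}
\begin{proof}
With $s=\alpha\ot\beta+\alpha'\ot\beta'$, define
\[
X\bt Y=((AB)_s,\ \alpha\ot\beta),\qquad f\bt g=(f\ot g)P_s,
\]
for morphisms $f,g$ out of $X,Y$. Let $t$ be the corresponding idempotent for their codomains. Then $(f\ot g)s$ lies in the corner of $t$, and $(f\ot g)^\dag t$ lies in the corner of $s$. Hence $(f\ot g)P_s=P_t(f\ot g)$. It follows that $f\bt g$ is a morphism of $\V$ and that $\bt$ is a functor. Also $(X\bt Y)^\circ=X^\circ\ot Y^\circ$ and $(f\bt g)^\circ=f^\circ\ot g^\circ$. Both bracketings of a triple product give the same corner, so associativity and symmetry are inherited from $\Cb$, together with their coherence.

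By (J3), each of $L_\alpha\ot1$, $L_{\alpha'}\ot1$, $1\ot L_\beta$ and $1\ot L_{\beta'}$ acts as $\frac12$ on $E_{X\bt Y}$. So $E_{X\bt Y}=(E_X\ot E_Y)E_{X\bt Y}$. Therefore $\widetilde{f\bt g}=(\tilde f\ot\tilde g)E_{X\bt Y}$, which is bilinear.

It remains to find a unit. By Proposition~\ref{prop:polytopes}, some state space has a simple summand of rank at least two. So there is an object $Q$ with $S_Q$ simple and with a frame $q,q'$. Put $\mathbf 1=(Q,q)$. By (J4), $Q$ has a pure state $\varphi=q+x+q'$. Define
\[
\lambda_X=(\varphi^\dag\ot1)\,P_{q\ot\alpha+q'\ot\alpha'}\colon\mathbf 1\bt X\to X.
\]
This is pure, and sends $q\ot\alpha$ to $\alpha$ and $q'\ot\alpha'$ to $\alpha'$. By (J3),
\[
\lambda_X^\dag\alpha=P_{q\ot\alpha}(\varphi\ot\alpha)=q\ot\alpha,\qquad
\lambda_X^\dag\alpha'=P_{q'\ot\alpha'}(\varphi\ot\alpha')=q'\ot\alpha'.
\]
So $\lambda_X$ is an isomorphism of $\V$ by Lemma~\ref{lem:invertible}. It is natural by the interchange law. Define the right unitor using the symmetry. The triangle equation holds because both of its sides are restrictions of $1\ot\varphi^\dag\ot1$. Finally, $\lambda_X^\circ$ is $(q')^\dag\ot1$, as required for $(-)^\circ$ to preserve the unit.
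\end{proof}

Call $X$ a \emph{line} when $\alpha'$ is primitive, so that $X^\circ=I$. Call a morphism $f$ between lines \emph{unitary} when the scalar $f^\circ$ equals $1$.

\begin{lemma}\label{lem:lines}
Nonzero morphisms between lines are invertible, and every line has an inverse under $\bt$. The scalars $\K=\V(\mathbf 1,\mathbf 1)$ form the field $\R$ or $\mathbb C$, and $z^\circ=|z|^2$ for $z\in\K$.
\end{lemma}
\begin{proof}
If $f\colon X\to Y$ is a nonzero morphism of lines, then $f\alpha'=c\beta'$ and $f^\dag\beta'=c\alpha'$ with $c=f^\circ>0$. So Lemma~\ref{lem:invertible} applies. Thus $\K$ is a finite-dimensional real division algebra. It is commutative, as scalars in a monoidal category always are, so it is $\R$ or $\mathbb C$. The map $z\mapsto z^\circ$ is a continuous homomorphism $\K^\times\to\R_{>0}$ that squares real numbers. Hence it is $|z|^2$.

For a line $X$ put $\bar X=(\bar A,\bar\alpha)$. Since $\V(X,X)\ne0$, Lemma~\ref{lem:linear} and (J3) give a path of primitive idempotents from $\bar\alpha\ot\alpha$ to $\bar\alpha'\ot\alpha'$. Tensor it with a path from $\bar q$ to $\bar q'$. The same two results then show that $\V(\mathbf 1,\bar X\bt X)\ne0$. Hence $\bar X\bt X\cong\mathbf 1$.
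\end{proof}

So $\V$ is $\K$-linear, and every line has endomorphism algebra $\K$. Isomorphic lines are unitarily isomorphic, by rescaling. The lines and unitaries form a \emph{Picard groupoid}: a symmetric monoidal groupoid whose objects are invertible. Let $\Gamma$ be its group of isomorphism classes. The symmetry on $X\bt X$ is a scalar $(-1)^{\varepsilon(X)}$, which defines a homomorphism $\varepsilon\colon\Gamma\to\Z/2$.

We use the classification of Picard groupoids, due to S\'inh (see~\cite{js,jo}). It says that the group of isomorphism classes, the automorphism group of the unit, and the homomorphism $X\mapsto\sigma_{X,X}$ between them are complete invariants: any isomorphism of these data is induced by a symmetric monoidal equivalence. The one-dimensional spaces and unitaries in $\GH$ have the same invariants as our groupoid. So there are lines $\ell_\gamma$ representing the classes $\gamma\in\Gamma$, with $\ell_0=\mathbf 1$, and associative, unital unitaries
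\begin{equation}\label{eq:picard}
m_{\gamma,\delta}\colon\ell_{\gamma+\delta}\to\ell_\gamma\bt\ell_\delta
\qquad\text{with}\qquad
\sigma\,m_{\gamma,\delta}=(-1)^{\varepsilon(\gamma)\varepsilon(\delta)}m_{\delta,\gamma}.
\end{equation}

Define $H(X)=\bigoplus_\gamma\V(\ell_\gamma,X)$. A homogeneous vector $v\in H(X)$ gives a state $v^\circ$ of $X^\circ$, and we put $\|v\|^2=uv^\circ$. On each summand this is a positive definite quadratic form with $\|zv\|^2=|z|^2\|v\|^2$, so it comes from an inner product over $\K$. We make different summands orthogonal.

\begin{theorem}\label{thm:amplitudes}
The functor $H\colon\V\to\GH$ is a $\K$-linear symmetric monoidal equivalence with unitary structure maps. Every pure state of $X^\circ$ is $v^\circ$ for a homogeneous $v\in H(X)$.
\end{theorem}
\begin{proof}
Choose a frame $p_1,\dots,p_n$ of $X^\circ$, and consider the lines $X_i=(A_{\alpha+p_i},\alpha)$. The projection $P_{\alpha+p_i}$ defines morphisms $\iota_i\colon X_i\to X$ and $\pi_i\colon X\to X_i$. We have $\pi_i\iota_i=1$, and for $i\ne j$, $\pi_j\iota_i=P_\alpha$ is the zero morphism. Moreover
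\[
\sum_i\widetilde{\iota_i\pi_i}=\sum_i4L_\alpha L_{p_i}=E_X.
\]
So $X$ is the biproduct of the lines $X_i$. Hence $H(X)$ has dimension $n$, and $H$ is full and faithful because it is so on lines.

Composing $\iota_i$ with a unitary out of some $\ell_\gamma$ gives a homogeneous vector $v_i$ with $v_i^\circ=p_i$. Every primitive idempotent belongs to a frame, so this proves the last statement. Conversely, \emph{any} homogeneous vectors with $v_i^\circ=p_i$ form an orthonormal basis. Indeed, $(\pi_jv_i)^\circ=0$ for $j\ne i$, so $v_i=\iota_i\pi_iv_i$ with $\pi_iv_i$ unitary. They therefore form a basis, and a homogeneous $v=\sum_iz_iv_i$ has
\[
\|v\|^2=\sum_ip_i^\dag v^\circ=\sum_i\|\pi_iv\|^2=\sum_i|z_i|^2.
\]

Define $\mu\colon H(X)\ot H(Y)\to H(X\bt Y)$ by $\mu(v\ot w)=(v\bt w)m_{\gamma,\delta}$ on vectors of degrees $\gamma,\delta$. It is natural, and by~\eqref{eq:picard} it is associative, unital and symmetric. We have $\mu(v\ot w)^\circ=v^\circ\ot w^\circ$, and the tensor product of two frames is a frame by Lemmas~\ref{lem:product} and~\ref{lem:daggertensor}. So $\mu$ takes an orthonormal basis to an orthonormal basis.

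Finally, $H$ reaches every one-dimensional space, and sends $(I,1)$ to zero. For $t=\alpha\ot\beta+\alpha'\ot\beta+\alpha\ot\beta'$, the object $((AB)_t,\alpha\ot\beta)$ is a biproduct of lines isomorphic to those of $X$, via $1\ot\beta$, and to those of $Y$, via $\alpha\ot1$. So the essential image is closed under direct sums, and $H$ is essentially surjective.
\end{proof}

\section{The classification}\label{sec:classification}

It remains to compare $\Cb$ with completely positive maps, and to decide which objects come from $\C$. Transport adjoints $f\mapsto f^*$ to $\V$ along $H$. By Theorem~\ref{thm:amplitudes}, $\V$ is then equivalent to $\GH$ as a dagger symmetric monoidal category, so $\CPM[\V]\simeq\CPM[\GH]$.

\begin{theorem}\label{thm:cpm}
There is an equivalence $T\colon\CPM[\V]\to\Cb$, in the sense of Section~\ref{sec:theories}, given by $TX=X^\circ$ and
\[
T[g]=(u_{Z^\circ}\ot1)\,g^\circ\qquad\text{for }g\colon X\to Z\bt Y.
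\]
\end{theorem}
\begin{proof}
On each summand of $H(Y)$, the map $v\mapsto v^\circ$ is quadratic and invariant under scalars of modulus one. So $v^\circ=\Lambda(vv^*)$ for a linear map $\Lambda$ from the degree-preserving self-adjoint operators on $H(Y)$ to $S_{Y^\circ}$. For homogeneous $v,w$, the effect $(w^*)^\circ$ satisfies
\begin{equation}\label{eq:born}
(w^*)^\circ v^\circ=(w^*v)^\circ=|\ip wv|^2.
\end{equation}
Thus $(w^*)^\circ\Lambda(x)=\ip w{xw}$, and $\Lambda$ is injective. By Theorem~\ref{thm:amplitudes}, it maps the positive operators onto the states of $Y^\circ$.

Let $g\colon\mathbf 1\to Z\bt Y$. Expand it as $\sum_i\mu(z_i\ot v_i)$, with $z_i$ a homogeneous orthonormal basis of $H(Z)$ and $v_i$ homogeneous. Then $[g]$ is the operator $\sum_iv_iv_i^*$. By~\eqref{eq:born}, $u_{Z^\circ}=\sum_i(z_i^*)^\circ$. Also $(z_i^*\bt1)g=(1\bt v_i)m_{\gamma,-\gamma}$, where $\gamma=\deg z_i$. Therefore
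\[
(u\ot1)g^\circ=\sum_iv_i^\circ=\Lambda[g].
\]
So $T$ is well defined, linear and bijective on states.

The category $\V$ is compact, and the strong monoidal functor $(-)^\circ$ preserves duals. If $\kappa\colon\mathbf 1\to X\bt X^\vee$ is the unit of a duality, then $[g]\mapsto[(g\bt1)\kappa]$ and $f\mapsto(f\ot1)\kappa^\circ$ are linear bijections from morphisms to states, in $\CPM[\V]$ and $\Cb$ respectively. The formula for $T$ commutes with them. Hence $T$ is well defined, linear and bijective on every homset.

It preserves composition, tensor product, symmetry and discarding by Lemma~\ref{lem:monoidal} and (T2). For a nonzero object $A$ and a primitive $\alpha\in S_A$, put $t=q\ot\alpha+q'\ot\chi_A$. Then $T((QA)_t,q\ot\alpha)=Q_{q'}\ot A$, which is reversibly isomorphic to $A$. The zero object is $T(I,1)$.
\end{proof}

\begin{theorem}\label{thm:main}
A theory has purification if and only if it is equivalent to $\Quant(\K,\Gamma,\varepsilon,\Sigma)$ for some datum. For a nontrivial theory, the field $\K$ is unique, and $(\Gamma,\varepsilon,\Sigma)$ is unique up to isomorphism of $\Gamma$.
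\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:models}. Trivial theories correspond to $\Sigma=\{(0,1)\}$. By Theorem~\ref{thm:cpm}, a nontrivial theory with purification is equivalent to a full monoidal subcategory of some $\CPM[\GH]$.

Let $H$ be one of its objects, and suppose $H_\gamma$ and $H_\delta$ are nonzero. Reversible channels are transitive on normalised pure states, so $H$ has a homogeneous unitary of degree $\delta-\gamma$. Thus the dimensions of the summands are invariant under translation by all such differences. It follows that $H$ is supported on a coset of a finite subgroup $\Delta$, with constant multiplicity $n$. Shifting all degrees is a reversible channel, so we may assume that $H$ has type $(\Delta,n)$. The set $\Sigma$ of types that occur contains $(0,1)$ and is closed under multiplication. Replace $\Gamma$ by the union of the subgroups $\Delta$, which is a subgroup. This does not change the morphisms between our objects, and gives the required datum.

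For uniqueness, we read the datum off the theory. The normalised pure states of an object of type $(\Delta,n)$ form $|\Delta|$ copies of the projective space $\K\mathrm P^{n-1}$. In a nontrivial theory some type has $n\ge2$, and then $\K=\mathbb C$ exactly when these copies are simply connected. This determines $\K$, and then each $n$.

Every $\gamma\in\Gamma$ is the difference of the degrees of a pair $(\alpha_0,\alpha_1)$ of normalised pure states of one object. Two pairs $(\alpha_0,\alpha_1)$ and $(\beta_0,\beta_1)$ have the same difference exactly when $\alpha_0\ot\beta_1$ and $\alpha_1\ot\beta_0$ lie in the same connected component. Differences add under tensor products. This determines $\Gamma$ and each $\Delta$. Finally, let $(\alpha_0,\alpha_1)$ have difference $\gamma\ne0$. The symmetry introduces a relative sign $(-1)^{\varepsilon(\gamma)}$ between the two terms of any purification of $\frac12(\alpha_0\ot\alpha_0+\alpha_1\ot\alpha_1)$. So it fixes that purification exactly when $\varepsilon(\gamma)=0$.
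\end{proof}

\begin{corollary}\label{cor:main}
The following hold in every theory with purification.
\begin{enumerate}[(a)]
\item The states and effects of each object are the positive elements of a C*-algebra $\bigoplus_{\Delta}\mathbb M_n(\K)$, paired by the trace. The field $\K$ is the same for all objects.
\item Every correlation obtained by local measurements on a state of $A_1\cdots A_k$ can be produced by finite-dimensional complex quantum systems. In particular, Tsirelson's bound holds.
\item If the normalised pure states of every object form a connected set, then the theory is a full subcategory of real or complex quantum theory.
\item (Nakahira~\cite{nakahira}.) If the theory is locally tomographic, then it is a full subcategory of complex quantum theory.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is the description in Section~\ref{sec:graded}. For (b), the tensor product of effects is the ordinary tensor product of operators, because the symmetry only changes each Kraus operator by an overall sign. So the probabilities have the form $\Tr(\rho\,(e_1\ot\dots\ot e_k))$; complexify if $\K=\R$. In (c), every $\Delta$ is trivial.

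For (d), local tomography means $\dim S_{AB}=\dim S_A\dim S_B$. Let $A=B$ have type $(\Delta,n)$, and put $d=|\Delta|$. Over $\mathbb C$ the condition reads $d^3n^4=d^2n^4$, so $d=1$. Over $\R$ it reduces to $2(dn^2+1)=(n+1)^2$, so $d=n=1$ and the theory is trivial.
\end{proof}

\section{Future work}\label{sec:future}

Each remaining hypothesis of Theorem~\ref{thm:main} suggests a question.
\begin{itemize}
\item In $\Cb$, purifications are unique only up to channels that need not be reversible. Does this weaker postulate admit a classification? Our proof depends on the groups $\Rev(A)$ from the start.
\item The CP*--construction also contains classical objects, whose mixed states have no purification. One could look for a classification, again without local tomography, under a postulate that admits them, such as that of~\cite{ssc}.
\item Convexity excludes relations and the stabiliser fragment. We do not know which categories satisfy purification when the scalars form another semiring.
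\item Finite dimension enters through Lie theory and through the theorem of~\cite{buw}. It would be interesting to know whether purification leads to von Neumann algebras in infinite dimension.
\end{itemize}

\end{document}
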